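\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\def\rr{\mathbb{R}}
\def\C{\mathcal{C}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\N{\mathcal{N}}
\def\O{\Omega}
\def\S{\Sigma}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\numberwithin{equation}{section}

\begin{document}

\title[A partially overdetermined problem for cooperative systems]{A partially overdetermined problem for cooperative systems in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Serrin type theorem for cooperative gradient systems of anisotropic $p$-Laplace equations in an arbitrary convex cone. The number of equations and the nonlinearity are arbitrary, and only one scalar overdetermined condition is imposed on each free boundary. We show that every component of the domain is a sector of a Wulff ball. We also obtain Gidas-Ni-Nirenberg type theorems for such systems. The proof combines a Pohozaev identity with a sharp Heintze-Karcher-Ros type inequality, which involves all level sets of all the unknowns at once.
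\end{abstract}

\maketitle

\section{Introduction}
Serrin's theorem \cite{Se} states that a smooth bounded domain $\O\subset\rr^n$ is a ball as soon as the boundary value problem (BVP)
\begin{equation}\label{serrin}
\begin{cases}
-\Delta u=f(u),\quad u>0, & \text{in }\O,\\
u=0,\quad |\n u|=c, & \text{on }\p\O,
\end{cases}
\end{equation}
is solvable. Its proof by Alexandrov's reflection works for every locally Lipschitz $f$. The same method gives the radial symmetry of positive solutions in a ball \cite{GNN}, and it extends to cooperative systems \cite{Tr,BS}. Weinberger \cite{We} found an integral proof for constant $f$. It is the counterpart of the proof of Alexandrov's soap bubble theorem by the Heintze-Karcher-Ros inequality \cite{HK,Ro,MR}.

When a part of $\p\O$ lies on a fixed support hypersurface, reflections are in general not available, and the integral method becomes the main tool. Guo-Xia \cite{GX1,GX2} used it to characterize free boundary umbilical hypersurfaces on umbilical supports in space forms. For conical supports one has the following result, see also Ciraolo-Roncoroni \cite{CR}.

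\begin{theorem}[\cite{PT}]
Let $\O$ be a sector-like domain in a convex cone $\C$ which is smooth away from its vertex. Let $u\in W^{1,\infty}(\O)\cap W^{2,2}(\O)$ be a classical solution of $-\Delta u=1$, with $u=0$ and $|\n u|=c$ on $\p\O\cap\C$ and with vanishing normal derivative on $\p\C$. Then $\O$ is the intersection of $\C$ with a ball.
\end{theorem}

Reflections are also lost for anisotropic operators, where the corresponding characterization of Wulff balls is due to Cianchi-Salani \cite{CS} and Wang-Xia \cite{WX}; see \cite{FZ} for rough domains. All these results concern one equation of torsion type, for which a $P$-function is known. For other nonlinearities, symmetry in cones has been proved in planar sectors \cite{BP}, for the critical exponent \cite{CFR}, and under conditions relating $f$, the operator and the dimension \cite{DPV}. The last paper follows the isoperimetric method of Lions \cite{Li}.

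\smallskip

In this paper we treat systems, by an integral method which does not use a $P$-function.

Let $n\ge2$ and let $\C\subset\rr^n$ be an open convex cone with vertex $0$ and outward normal $\bar N$. It need not be smooth, and it may be $\rr^n$. Let $H$ be positively homogeneous of degree one, smooth and positive on $\rr^n\setminus\{0\}$, with $D^2(H^2)>0$ there. We do not assume that $H$ is even. We set
$$H^o(x)=\sup_{\xi\ne0}\frac{\<x,\xi\>}{H(\xi)},\qquad \rho_z(x)=H^o(x-z),\qquad B_r(z)=\{\rho_z<r\}.$$
For $z\in\bar\C$ and $0<r\le\infty$, we call $B_r(z)\cap\C$ a \emph{Wulff sector with center $z$} if $\C$ coincides in $B_r(z)$ with a cone with vertex $z$. For $p>1$ we write
$$a_p(\xi)=H(\xi)^{p-1}DH(\xi),\qquad \L_pu=\div\, a_p(-\n u).$$
Thus $\L_p=-\Delta_p$ if $H$ is the Euclidean norm.

Fix $p_1,\dots,p_k\in(1,\infty)$ and $F\in C^1([0,\infty)^k)$ with $F(0)=0$. We assume that the derivatives $F_i=\p F/\p s_i$ are locally Lipschitz and \emph{cooperative}, that is, $F_i$ is non-decreasing in $s_j$ for $j\ne i$. We consider the mixed BVP
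\begin{equation}\label{bvp}
\begin{cases}
\L_{p_i}u_i=F_i(u_1,\dots,u_k), & \text{in }\O_i:=\{x\in\C: u_i>0\},\\
\<a_{p_i}(-\n u_i),\bar N\>=0, & \text{on }T_i:=\{x\in\p\C: u_i>0\}.
\end{cases}
\end{equation}
By a \emph{solution} we mean $u=(u_1,\dots,u_k)$, where each $u_i\not\equiv0$ is non-negative and Lipschitz on $\bar\C$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{weak}
\int_\C\<a_{p_i}(-\n u_i),\n v\>\,dx=-\int_\C F_i(u)v\,dx
\end{equation}
for all Lipschitz $v$ with compact support in $\O_i\cup T_i$. We denote
$$Q_i=H(-\n u_i),\qquad \S_i=\bar\O_i\cap\{u_i=0\}.$$

We suppose that the indices are divided into groups, and that the functions in a group $I$ have the same positivity set in $\bar\C$. We then write $\O_I$, $T_I$, $\S_I$. No relation is assumed between the domains of different groups. The overdetermined condition for a group $I$ is the following.
\begin{itemize}
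\item[(O)] $\O_I$ is bounded, the functions $Q_i$, $i\in I$, extend continuously from $\O_I$ to $\O_I\cup\S_I$, and for a constant $c_I\ge0$,
\begin{equation}\label{overd}
\sum_{i\in I}\Big(1-\frac1{p_i}\Big)Q_i^{p_i}=c_I\quad\text{on }\S_I.
\end{equation}
\end{itemize}
Formally, \eqref{overd} says that $\O_I$ is a critical shape for the energy of \eqref{bvp} at fixed volume. It is a single equation, however large $I$ is, so the individual $u_i$ are not assumed to have constant Neumann data. Our main result is

\begin{theorem}\label{mainthm}
Let $u$ be a solution of \eqref{bvp} such that every group satisfies {\rm(O)} with $c_I>0$. Then every connected component of every $\O_I$ is a Wulff sector.
\end{theorem}

\begin{remark}
No regularity of $\S_I$, no contact angle and no $W^{2,2}$ bound is assumed. For $k=1$, condition {\rm(O)} is the weak form of Serrin's condition used by Vogel \cite{Vo}. The convexity of $\C$ cannot be dropped, see \cite{IPW}.
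\end{remark}

The method also gives the symmetry of $u$, and it applies to Dirichlet problems and to ground states. These correspond to the following conditions on a group $I$.
\begin{itemize}
\item[(D)] $\O_I\cup T_I=B_R(0)\cap\bar\C$ for some $R<\infty$, and $u_i$ is $C^1$ up to $\p B_R(0)\cap\C$ for $i\in I$.
\item[(G)] $\O_I\cup T_I=\bar\C$, $Q_i\in L^{p_i}(\C)$ for $i\in I$, and $F(u)\in L^1(\C)$.
\end{itemize}
We call the system \emph{strictly cooperative} if $F_i$ is strictly increasing in each $s_j$, $j\ne i$, whenever $s_i>0$.

\begin{theorem}\label{GNN}
Let $u$ be a solution of \eqref{bvp} such that every group satisfies {\rm(O)}, {\rm(D)} or {\rm(G)}. Assume one of the following:
\begin{itemize}
\item[(i)] $F_i(s)>0$ whenever $s_i>0$, for all $i$;
\item[(ii)] the system is strictly cooperative and $p_i\le2$ for all $i$.
\end{itemize}
Then each component of each $\O_i$ is a Wulff sector, on which $u_i$ is a strictly decreasing function of $\rho_z$, where $z$ is a center of the sector. In the case {\rm(D)}, $z=0$. If the system is strictly cooperative, then components of $\O_i$ and $\O_j$ which intersect have the same $z$.
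\end{theorem}

For instance, (ii) covers the Schr\"odinger systems $\L_2u_i+\lambda_iu_i=u_i\sum_j\beta_{ij}u_j^2$ with $\beta_{ij}=\beta_{ji}>0$ for $i\neq j$. Without (i) or (ii) the solution need not be symmetric, as we show in Appendix \ref{appendix}. Our argument does not cover systems without a potential $F$, nor the Robin condition on the curved supports of \cite{GX1,GX2}.

\medskip

Both theorems come from a sharp inequality, which needs no overdetermined condition. If $\O_i$ is bounded, then for almost every $y\in\O_i$ the function $\rho_y$ has a unique minimum point $\pi_i(y)\in\S_i$ on $\{u_i=0\}$. This holds wherever the Lipschitz function $y\mapsto\min_{\{u_i=0\}}\rho_y$ is differentiable. We call a solution \emph{admissible} if $F(u)\in L^1(\C)$ and, for each $i$, one of the following holds:
\begin{itemize}
\item $\O_i$ is bounded, and $Q_i|_{\O_i}$ has a limit $b_i(y)$ at $\pi_i(y)$ for almost every $y\in\O_i$;
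\item $u_i>0$ on $\bar\C$ and $Q_i\in L^{p_i}(\C)$. In this case we put $b_i=0$.
\end{itemize}
The solutions in Theorems \ref{mainthm} and \ref{GNN} are admissible. Note that $\pi_i(y)=Ry/H^o(y)$ in the case (D).

\begin{theorem}\label{HK}
Every admissible solution of \eqref{bvp} satisfies
\begin{equation}\label{HKR}
\int_\C F(u)\,dx\le\sum_{i=1}^k\int_{\O_i}\Big[\Big(\frac1{p_i}-\frac1n\Big)Q_i^{p_i}+\Big(1-\frac1{p_i}\Big)b_i^{p_i}\Big]dx.
\end{equation}
If equality holds, then each component of $\R_i:=\{x\in\O_i:\n u_i\ne0\}$ is a shell $A=\{\alpha<\rho_z<\beta\}\cap\C$, where $0\le\alpha<\beta\le\infty$ and $B_\beta(z)\cap\C$ is a Wulff sector with center $z$. On $A$ we have $u_i=U(\rho_z)$ with $U'<0$, and
\begin{equation}\label{inside}
u_j\ge u_j(x)\quad\text{in }B_{\rho_z(x)}(z)\cap\C,\quad\text{for all }x\in A,
\end{equation}
holds for $j=i$. For a strictly cooperative system it holds for all $j$.
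\end{theorem}

The description of the equality case is an analog of Brock's local symmetry, which he obtained in the isotropic setting by continuous Steiner symmetrization \cite{Br}.

Let us describe the proof. For a fixed point $y$, we consider the minimum of each $u_i$ over $\overline{B_r(y)}\cap\bar\C$ as a function of $r$. By cooperativity, these functions satisfy a system of ordinary differential inequalities. Its coefficients are the mean curvatures of the level sets at the minimum points. We integrate first in $r$ and then in $y$. The second integration is carried out by the normal map argument of Heintze-Karcher \cite{HK} and Montiel-Ros \cite{MR}, in the anisotropic form of He-Li-Ma-Ge \cite{HLMG}. The mean curvature cancels in this step, so the level sets need not be mean convex. Finally, a Pohozaev identity shows that equality holds in \eqref{HKR}.

\

The paper is arranged as follows. Section 2 collects formulas for Wulff balls and level sets. In Section 3, we study the minima of solutions of \eqref{bvp} over Wulff balls. Section 4 contains the proof of Theorem \ref{HK}. In Section 5, we establish the Pohozaev identity and deduce Theorems \ref{mainthm} and \ref{GNN}.

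\section{Wulff balls and level sets}

The function $H^o$ has the same properties as $H$. We shall use the standard relations
$$H^o(DH(\xi))=H(DH^o(x))=1,\qquad DH(DH^o(x))=\frac{x}{H^o(x)},\qquad DH^o(DH(\xi))=\frac{\xi}{H(\xi)}.$$
The matrix $D^2H(\xi)$ annihilates $\xi$ and is positive definite on $\xi^\perp$. The map $a_p$ is the gradient of the strictly convex function $H^p/p$, and $Da_p(\xi)>0$ for $\xi\ne0$.

Let $w$ be a $C^2$ function with $\xi:=-\n w\ne0$. Put $Q=H(\xi)$ and $\nu=DH(\xi)$, so that $\<\xi,\nu\>=Q$. The endomorphism $\n\nu=-D^2H(\xi)D^2w$ takes its values in the tangent space $\xi^\perp$ of the level set. On $\xi^\perp$ it is the product of a positive definite operator and a symmetric one. Hence it is diagonalizable there, with real eigenvalues $\kappa_1,\dots,\kappa_{n-1}$. We set $h=\sum_l\kappa_l=\div\,\nu$.

If $w=\psi(\rho_y)$ with $\psi'<0$, then
\begin{equation}\label{radial}
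Q=|\psi'|,\qquad \nu=\frac{x-y}{\rho_y},\qquad \kappa_l=\frac1{\rho_y},\qquad D^2w\,\nu=\psi''\n\rho_y,\qquad \<\n\rho_y,\nu\>=1.
\end{equation}

\begin{prop}\label{level}
{\rm(i)} We have $\n Q=-D^2w\,\nu$ and
\begin{equation}\label{split}
\L_pw=Q^{p-1}h-(p-1)Q^{p-2}D^2w(\nu,\nu).
\end{equation}
{\rm(ii)} Let $r>0$ and $y=x-r\nu(x)$. If $w\ge w(x)$ in $B_r(y)$ near $x$, then $r\kappa_l(x)\le1$ for all $l$.

\noindent{\rm(iii)} The map $\Phi(x,r)=(x-r\nu(x),w(x))$ has Jacobian $|\det D\Phi|=Q\prod_l|1-r\kappa_l|$.
\end{prop}
\begin{proof}
Part (i) follows from the chain rule and $\L_pw=\div(Q^{p-1}\nu)$.

In (ii) we have $-\n w=Q\n\rho_y$ at $x$. The second order condition for a minimum on $\p B_r(y)$ gives $-D^2w\le QD^2\rho_y$ on $\xi^\perp$. So the $\kappa_l$ are at most the curvatures of the level set of $-Q(x)\rho_y$, which equal $1/r$.

For (iii), let $\tau_l\in\xi^\perp$ be a basis of eigenvectors. Then $D\Phi$ sends $(\tau_l,0)$, $(\nu,0)$ and $(0,1)$ to $((1-r\kappa_l)\tau_l,0)$, $(\nu-r\n_\nu\nu,-Q)$ and $(-\nu,0)$ respectively. This gives the determinant.
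\end{proof}

\section{Mixed BVP in convex cones}

From now on $u$ is a solution of \eqref{bvp}. Since $F_i(u)$ is bounded and Lipschitz, $u_i\in C^1(\O_i)$ by interior $C^{1,\alpha}$ regularity \cite{To}, and $u_i\in C^2(\R_i)$ by Schauder theory. When $i$ is fixed we write $p=p_i$, and $Q,\nu,\kappa_l,h$ refer to $w=u_i$.

The next proposition replaces Hopf's lemma on $\p\C$.

\begin{prop}\label{notouch}
Let $y\in\C$ and $x_0\in(\O_i\cup T_i)\setminus\{y\}$. Assume that $u_i\ge\psi(\rho_y)$ near $x_0$ in $\bar\C$, with equality at $x_0$, where $\psi\in C^2$ and $\psi'<0$. Then $x_0\in\C$.
\end{prop}
\begin{proof}
Suppose $x_0\in\p\C$. Let $\ell$ be a non-constant affine function with $\ell\ge0$ on $\C$ and $\ell(x_0)=0$. Consider
$$\varphi=\psi(\rho_y)-\e\ell+\Lambda\ell^2-|x-x_0|^2.$$
By convexity, $\<x-y,\bar N\>\ge{\rm dist}(y,\p\C)>0$ almost everywhere on $\p\C$. In view of \eqref{radial}, we can fix $\e>0$ so small that $\n\varphi(x_0)\ne0$ and $\<a_p(-\n\varphi(x_0)),\bar N\>$ has a positive lower bound near $x_0$. Note that $\n\varphi(x_0)$ does not depend on $\Lambda$. Since $Da_p>0$, we can next fix $\Lambda$ so large that $\L_p\varphi(x_0)<F_i(u(x_0))$. For a small ball $V$ about $x_0$ we then have $u_i>0$ on $\bar V\cap\bar\C$ and
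$$\varphi\le u_i-|x-x_0|^2,\quad \L_p\varphi<F_i(u)\quad\text{in }V\cap\C,\qquad \<a_p(-\n\varphi),\bar N\>\ge0\quad\text{on }V\cap\p\C.$$
For small $\sigma>0$, the function $v=(\varphi+\sigma-u_i)^+$ on $V\cap\bar\C$ has compact support and is not identically zero. The divergence theorem and \eqref{weak} give
$$\int_\C\<a_p(-\n\varphi)-a_p(-\n u_i),\n v\>\,dx\ge\int_\C(F_i(u)-\L_p\varphi)v\,dx>0.$$
But the first integrand is non-positive, by the monotonicity of $a_p$. This is a contradiction.
\end{proof}

For $y\in\C$ and $r\ge0$ we define
$$m_j(r)=\min\{u_j(x):x\in\bar\C,\ \rho_y(x)\le r\},\qquad m=(m_1,\dots,m_k),\qquad q_j=-m_j'.$$
Each $m_j$ is non-increasing, and it is Lipschitz because $\bar\C$ is convex. Since $m(0)=u(y)$ and $m(r)\to0$ as $r\to\infty$,
\begin{equation}\label{chain}
F(u(y))=\sum_{i=1}^k\int_0^\infty F_i(m)\,q_i\,dr.
\end{equation}
If $y\notin\O_i$, then $m_i\equiv0$. In the rest of this section we fix $y\in\O_i$. We write $q=q_i$ and $\{m_i>0\}=[0,d)$, and we let $E\subset(0,d)$ be the set where $m_i$ is differentiable. A point at which the minimum $m_i(r)$ is attained will be called a \emph{contact point}.

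Suppose that a $C^2$ function $\psi$ touches $m_i$ from below at $r\in(0,d)$, with $\psi'(r)<0$, and let $x$ be a contact point. Then $m_i>m_i(r)$ on $[0,r)$, so $\rho_y(x)=r$. Moreover, $u_i\ge m_i(\rho_y)\ge\psi(\rho_y)$ near $x$, with equality at $x$. By Propositions \ref{notouch} and \ref{level}, $x\in\R_i$, and at $x$
\begin{equation}\label{contact}
Q=|\psi'(r)|,\qquad \nu=\frac{x-y}r,\qquad h\le\frac{n-1}r,\qquad D^2u_i\ge D^2(\psi\circ\rho_y).
\end{equation}

\begin{prop}\label{mono}
For each $r_0\in(0,d)$ there is $C$ such that $q^{p-1}+Cr$ and $q^p+Cr$ are non-decreasing on $E\cap[r_0,d)$.
\end{prop}
\begin{proof}
Let $\psi$ touch $m_i$ from below at $r\ge r_0$ as above. By \eqref{contact} and \eqref{split},
\begin{equation}\label{visc}
(|\psi'|^{p-1})'(r)\ge-(p-1)Q^{p-2}D^2u_i(\nu,\nu)=F_i(u(x))-Q^{p-1}h>-C.
\end{equation}
Here $C$ does not depend on $\psi$ or $r$, because $F_i(u)$ and $Q$ are bounded.

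Suppose that $q(r_2)^{p-1}<q(r_1)^{p-1}-C(r_2-r_1)$ for some $r_1<r_2$ in $E\cap[r_0,d)$. Then we can find $\psi$ on $[r_1,r_2]$ with
$$\psi'<0,\qquad(|\psi'|^{p-1})'=-C,\qquad|\psi'(r_1)|<q(r_1),\qquad|\psi'(r_2)|>q(r_2).$$
The derivative of $m_i-\psi$ is negative at $r_1$ and positive at $r_2$. So this function has an interior minimum, which contradicts \eqref{visc}. The assertion on $q^p$ follows with a larger $C$, since $q$ is bounded and $s\mapsto s^{p/(p-1)}$ is increasing and locally Lipschitz.
\end{proof}

We call $r\in E$ a \emph{regular radius} if $q(r)>0$ and $q|_E$ is differentiable at $r$. By Proposition \ref{mono}, almost every $r$ with $q(r)>0$ is regular.

\begin{prop}\label{ode}
Let $r$ be a regular radius and $x$ a contact point. Then $x\in\R_i$, $y=x-r\nu(x)$, $Q(x)=q(r)$ and
\begin{equation}\label{odi}
(p-1)q^{p-2}q'+q^{p-1}h(x)\ge F_i(m(r)).
\end{equation}
If equality holds, then $F_i(u(x))=F_i(m(r))$ and $D^2u_i\,\nu$ is parallel to $\n u_i$ at $x$.
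\end{prop}
\begin{proof}
The function $m_i$ has at $r$ a second order Taylor polynomial $\psi_0$, with $\psi_0'(r)=-q(r)$ and $\psi_0''=-q'(r)$. We apply \eqref{contact} to $\psi(s)=\psi_0(s)-\e(s-r)^2$ and let $\e\to0$. This gives the first assertions, and $M:=D^2u_i-D^2(\psi_0\circ\rho_y)\ge0$ at $x$. By \eqref{radial} and \eqref{split}, the difference of the two sides of \eqref{odi} is
$$(p-1)q^{p-2}M(\nu,\nu)+\big[F_i(u(x))-F_i(m(r))\big].$$
We have $u_i(x)=m_i(r)$, and $u_j(x)\ge m_j(r)$ for all $j$. So the bracket is non-negative by cooperativity. In the case of equality both terms vanish. Then $M\nu=0$, and \eqref{radial} gives $D^2u_i\,\nu=\psi_0''\n\rho_y$.
\end{proof}

\begin{prop}\label{ends}
Let $u$ be admissible. For almost every $y\in\O_i$ we have, along $E$,
$$\liminf_{r\to0}q(r)\ge Q(y),\qquad\liminf_{r\to d}q(r)\le b_i(y).$$
\end{prop}
\begin{proof}
For the first inequality we may assume $Q(y)>0$. If $r\in E$ is small and $x$ is a contact point, then
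$$m_i(r+s)\le u_i(x+s\nu(x))=m_i(r)-sQ(x)+o(s)\quad\text{as }s\to0^+.$$
Hence $q(r)\ge Q(x)$, which tends to $Q(y)$ as $r\to0$.

If $u_i>0$ on $\bar\C$, then $d=\infty$ and $q$ is integrable, which gives the second inequality. If $\O_i$ is bounded, the contact points converge to $\pi_i(y)$ as $r\to d$. For almost every $r$, either $q(r)=0$ or $q(r)$ is the value of $Q$ at a contact point. The second inequality follows again.
\end{proof}

\section{Heintze-Karcher-Ros inequality for systems}

In this section $u$ is admissible. Let $\N_i$ be the set of all $(x,r)\in\R_i\times(0,\infty)$ such that $y=x-r\nu(x)$ lies in $\C$ and $u_i\ge u_i(x)$ in $B_r(y)\cap\C$. With the map $\Phi$ of Proposition \ref{level}, we define
$$G_i(y,t)=\sum_{(x,r)\in\N_i,\ \Phi(x,r)=(y,t)}Q(x)^{p-1}h^+(x),\qquad h^+=\max\{h,0\}.$$

\begin{prop}\label{area}
We have
\begin{equation}\label{areaineq}
\int_\C\int_0^\infty G_i\,dt\,dy\le\frac{n-1}n\int_{\O_i}Q^p\,dx.
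\end{equation}
If equality holds, there is a continuous function $\varrho>0$ on $\R_i$ such that, for all $x\in\R_i$,
\begin{equation}\label{umb}
\kappa_l(x)=\frac1{\varrho(x)}\ \text{ for all }l,\quad z(x):=x-\varrho(x)\nu(x)\in\bar\C,\quad u_i\ge u_i(x)\text{ in }B_{\varrho(x)}(z(x))\cap\C.
\end{equation}
\end{prop}
\begin{proof}
By the area formula and Proposition \ref{level}, the left hand side of \eqref{areaineq} equals
$$\int_{\R_i}Q^p\Big(h^+\int_{\{r:\,(x,r)\in\N_i\}}\prod_l(1-r\kappa_l)\,dr\Big)dx,$$
and all the factors $1-r\kappa_l$ are non-negative. The expression in parentheses vanishes if $h\le0$. If $h>0$, the arithmetic-geometric mean inequality bounds it by
$$h\int_0^{(n-1)/h}\Big(1-\frac{rh}{n-1}\Big)^{n-1}dr=\frac{n-1}n.$$
This proves \eqref{areaineq}.

In the case of equality, for almost every $x\in\R_i$ we have $h>0$, the $\kappa_l$ coincide, and $(x,r)\in\N_i$ for almost every $r<\varrho(x):=(n-1)/h$. This gives \eqref{umb} for such $x$. The point $z(x)$ lies in the bounded set $\{u_i\ge u_i(x)\}$, so $\varrho$ is locally bounded. By continuity, $h>0$ and \eqref{umb} hold everywhere in $\R_i$.
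\end{proof}

\begin{prop}\label{local}
Assume that \eqref{umb} holds and that $D^2u_i\,\nu$ is parallel to $\n u_i$ in $\R_i$. Then $z$ is locally constant in $\R_i$, and $u_i$ is locally a $C^2$ function of $\rho_z$ with negative derivative.
\end{prop}
\begin{proof}
A small piece of a level set is a strictly convex $C^2$ hypersurface. We parametrize it by its normal $e=-\n u_i/|\n u_i|$. Since $\nu=DH(e)$, \eqref{umb} gives $dx=\varrho\,D^2H(e)\,de$. Let $e(\theta)$ be a short arc of a great circle, with unit speed, and let $\theta_0$ be a maximum point of $\varrho$ on it. The point
$$x^*=z(\theta_0)+\varrho(\theta_0)DH(e(\theta))$$
is close to $x(\theta)$, and by \eqref{umb} it lies in the closed superlevel set. By local convexity,
$$0\ge\<x^*-x(\theta),e(\theta)\>=\int_{\theta_0}^\theta\big(\varrho(\theta_0)-\varrho(s)\big)\,D^2H(e(s))(e'(s),e'(s))\sin(\theta-s)\,ds.$$
This forces $\varrho=\varrho(\theta_0)$ on both sides of $\theta_0$. Thus $\varrho$ and $z$ are constant on the piece, which is therefore contained in $\p B_\varrho(z)$.

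By assumption $\n Q=-D^2u_i\,\nu$ is normal to the level sets. So $Q=g(u_i)$ locally, with $g\in C^1$ and $g>0$. Also $\n_\nu\nu=-D^2H(\xi)D^2u_i\,\nu=0$. Hence the integral curves of $\nu$ through the piece lie on rays from $z$, and along each of them $du_i/d\rho_z=-g(u_i)$. The assertion follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{HK}.}
\emph{Step 1. The inequality.} Let $y\in\O_i$, let $r$ be a regular radius and $x$ a contact point. Then $(x,r)\in\N_i$ and $\Phi(x,r)=(y,m_i(r))$. By Proposition \ref{ode},
$$\delta_i(y,r):=(p-1)q^{p-2}q'+G_i(y,m_i(r))-F_i(m(r))\ge0.$$
We put $\delta_i=0$ at all other $(y,r)$. We multiply by $q$ and integrate between $r_1<r_2$ in $E$. Note that $(q^p)'=0$ almost everywhere on $\{q=0\}$, and that $\int_{r_1}^{r_2}(q^p)'dr\le q(r_2)^p-q(r_1)^p$ by Proposition \ref{mono}. For almost every $y$ we obtain
$$\int_{r_1}^{r_2}\big(\delta_i+F_i(m)\big)q\,dr\le\Big(1-\frac1p\Big)\big(q(r_2)^p-q(r_1)^p\big)+\int_0^\infty G_i(y,t)\,dt.$$
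We pass to the limit by Proposition \ref{ends}, sum over $i$ and use \eqref{chain}. For almost every $y\in\C$ this yields
\begin{equation}\label{pointwise}
F(u(y))+\sum_i\int_0^\infty\delta_iq_i\,dr\le\sum_{i:\,y\in\O_i}\Big[\Big(1-\frac1{p_i}\Big)\big(b_i^{p_i}-Q_i^{p_i}\big)(y)+\int_0^\infty G_i(y,t)\,dt\Big].
\end{equation}
Dropping the terms with $\delta_i$, integrating in $y$ and using \eqref{areaineq}, we get \eqref{HKR}.

\smallskip

\emph{Step 2. Local symmetry.} Assume equality in \eqref{HKR} and fix $i$. Then \eqref{umb} holds. Moreover, by \eqref{pointwise}, for almost every $y\in\O_i$ we have $\delta_i=0$ at almost every regular radius. The Lipschitz function $m_i$ maps null sets, and the set $\{q=0\}$, to null sets. So for such $y$, almost every $t\in(0,u_i(y))$ equals $m_i(r')$ for a regular radius $r'$ with $\delta_i(y,r')=0$. We call these pairs $(y,t)$ good.

By \eqref{umb}, the open set $W=\{(x,r):x\in\R_i,\ 0<r<\varrho(x)\}$ is contained in $\N_i$. On it $\Phi$ is a local diffeomorphism into $\{(y,t):y\in\O_i,\ 0<t\le u_i(y)\}$. Hence $\Phi(x,r)=(y,t)$ is good for a dense set of $(x,r)\in W$. For these pairs $m_i(r)=t=m_i(r')$, and so $r=r'$ because $q(r')>0$. Thus $x$ is a contact point at which equality holds in \eqref{odi}.

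By Proposition \ref{ode} and continuity, $D^2u_i\,\nu$ is parallel to $\n u_i$ throughout $\R_i$. So Proposition \ref{local} applies. If the system is strictly cooperative, the equality $F_i(u(x))=F_i(m(r))$ forces $u_j(x)=m_j(r)$ for all $j$. By density, we get $u_j\ge u_j(x)$ in $B_{\varrho(x)}(z(x))\cap\C$ for every $x\in\R_i$. Together with \eqref{umb}, this proves the assertions on \eqref{inside}.

\smallskip

\emph{Step 3. The shells.} Let $A$ be a component of $\R_i$. The point $z$ is constant on $A$. Fix $x\in A$, put $r=\rho_z(x)$, and write $u_i=U(\rho_z)$ near $x$. Applying \eqref{umb} at the points near $x$, we see that $u_i\ge U(\rho_z)$ at all points of $\bar\C$ where $\rho_z$ is close to $r$.

Let $P$ be the component of $\p B_r(z)\cap\C$ which contains $x$. Consider the points of $P\cap A$ at which $u_i$ and $Q$ take the same values as at $x$. They form an open subset of $P$ by Proposition \ref{local}, and a closed one since $u_i\in C^1(\O_i)$. So $P\subset A$ and $u_i=U(r)$ on $\bar P$.

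Let $x_0\in\bar P\cap\p\C$. Suppose that the open segment from $z$ to $x_0$ contains a point $y\in\C$. By the triangle inequality,
$$u_i\ge U(\rho_z)\ge U(\rho_z(y)+\rho_y)\quad\text{near }x_0,$$
with equality at $x_0$. This contradicts Proposition \ref{notouch}. Hence the segment lies in $\p\C$.

It follows that the open set $\{z+s(x'-z):x'\in P,\ 0<s<1\}$ is relatively closed in the connected set $(B_r(z)\cap\C)\setminus\{z\}$. So the two sets are equal. Therefore $B_r(z)\cap\C$ is a Wulff sector with center $z$, and $P=\p B_r(z)\cap\C$. Since $x\in A$ was arbitrary, $A$ is a shell of the required form.
\qed

\section{Partially overdetermined BVP in convex cones}

We first prove a Pohozaev identity. As we have no control of second derivatives up to the boundary, we use difference quotients and convexity; compare \cite{DMS}.

\begin{prop}\label{Poho}
If every group satisfies {\rm(O)}, {\rm(D)} or {\rm(G)}, then equality holds in \eqref{HKR}.
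\end{prop}
\begin{proof}
Fix $i$ and write $a=a_p(-\n u_i)$ and $u_i^\lambda(x)=u_i(\lambda x)$. Let $\eta\ge0$ be Lipschitz with compact support in $\O_i\cup T_i$. By the convexity of $H^p$, and by \eqref{weak} with $v=\eta(u_i^\lambda-u_i)$,
$$\frac1p\int_\C\eta\big(H(-\n u_i^\lambda)^p-Q^p\big)dx\ge\int_\C\big(\eta F_i(u)+\<a,\n\eta\>\big)(u_i^\lambda-u_i)\,dx.$$
The left hand side equals $\frac1p\int_\C(\lambda^{p-n}\eta(x/\lambda)-\eta(x))Q^pdx$. Both sides vanish at $\lambda=1$ and are differentiable there by dominated convergence. So their derivatives agree:
\begin{equation}\label{P1}
\int_\C\eta F_i(u)\<x,\n u_i\>\,dx=\Big(1-\frac np\Big)\int_\C\eta Q^p\,dx+J_i(\eta),
\end{equation}
where
$$J_i(\eta)=-\int_\C\Big(\frac{Q^p}p\<x,\n\eta\>+\<a,\n\eta\>\<x,\n u_i\>\Big)dx.$$
Let $\chi_\e$ be the continuous function which is $0$ on $(-\infty,\e]$, affine on $[\e,2\e]$ and $1$ on $[2\e,\infty)$.

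\smallskip

{\bf Case (O).} For $i\in I$ take $\eta_i=\chi_\e(u_i)$ and put $g_i=(1-\frac1{p_i})Q_i^{p_i}$. Since $\<a,\n u_i\>=-Q_i^{p_i}$, we have $J_i(\eta_i)=\int_\C g_i\<x,\n\eta_i\>dx$. Taking $v=\eta_i$ in \eqref{weak}, we get
\begin{equation}\label{P2}
\int_\C\chi_\e'(u_i)Q_i^{p_i}dx=\int_\C F_i(u)\eta_i\,dx\le C,
\end{equation}
with $C$ independent of $\e$.

Let $\delta>0$. Each $x_0\in\S_I$ has a neighborhood in whose intersection with $\O_I$ we have $|g_i-g_i(x_0)|\le\delta Q_i^{p_i-1}$ for all $i\in I$. This follows from continuity if $Q_i(x_0)>0$, and from $g_i\le Q_i^{p_i}$ if $Q_i(x_0)=0$. We patch together the constant vectors $(g_i(x_0))_{i\in I}$ by a partition of unity. By \eqref{overd}, we obtain smooth functions $\gamma_i$ on $\rr^n$ with
$$\sum_{i\in I}\gamma_i\equiv c_I,\qquad|g_i-\gamma_i|\le\delta Q_i^{p_i-1}\quad\text{in }\O_I\text{ near }\S_I.$$
By \eqref{P2}, for small $\e$, replacing $g_i$ by $\gamma_i$ changes $J_i(\eta_i)$ by at most $C\delta$. Since $x$ is tangent to $\p\C$,
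$$\sum_{i\in I}\int_\C\gamma_i\<x,\n\eta_i\>\,dx=-\sum_{i\in I}\int_\C\eta_i\,\div(\gamma_ix)\,dx\longrightarrow-nc_I|\O_I|\quad\text{as }\e\to0.$$
The maps $\pi_i$, $i\in I$, coincide, so $\sum_{i\in I}(1-\frac1{p_i})b_i^{p_i}=c_I$ almost everywhere in $\O_I$. As $\delta$ is arbitrary,
\begin{equation}\label{P3}
\lim_{\e\to0}\sum_{i\in I}J_i(\eta_i)=-n\sum_{i\in I}\Big(1-\frac1{p_i}\Big)\int_{\O_i}b_i^{p_i}dx.
\end{equation}

{\bf Case (D).} Take $\eta_i=\chi_\e(R-H^o)$. We use polar coordinates $x=s\omega$ with $H^o(\omega)=1$, so that $dx=s^{n-1}ds\,d\sigma(\omega)$. The function $b_i$ depends only on $\omega$. For $\omega\in\C$ we have $-\n u_i(s\omega)\to b_i\,DH^o(\omega)$ as $s\to R$. By dominated convergence,
$$J_i(\eta_i)\longrightarrow-\Big(1-\frac1{p_i}\Big)R^n\int_{\p B_1(0)\cap\C}b_i^{p_i}\,d\sigma,$$
which gives \eqref{P3} again.

\smallskip

{\bf Case (G).} Take $\eta_i=\zeta_s:=1-\chi_s(|x|)$. Since $|x||\n\zeta_s|\le2$ and $Q_i\in L^{p_i}$, we have $J_i(\zeta_s)\to0$ as $s\to\infty$.

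\smallskip

Now take $s$ so large that $\zeta_s=1$ on all the bounded $\O_i$. We sum \eqref{P1} over all $i$ and let $\e\to0$. The left hand side becomes
$$\int_\C\zeta_s\<x,\n(F\circ u)\>\,dx=-\int_\C F(u)\big(n\zeta_s+\<x,\n\zeta_s\>\big)dx,$$
which tends to $-n\int_\C F(u)dx$ as $s\to\infty$. Dividing by $-n$, we obtain the assertion.
\end{proof}

By Proposition \ref{Poho}, the second part of Theorem \ref{HK} applies in both of the following proofs. Let $A=\{\alpha<\rho_z<\beta\}\cap\C$ be a component of $\R_i$. Every sphere $\p B_r(z)$ meets $\C$, and $u_i\in C^1(\O_i)$. So the maximality of $A$ gives
\begin{equation}\label{max}
U'(\alpha)=0\ \text{ if }\alpha>0,\qquad U'(\beta)=0\ \text{ if }\beta<\infty\text{ and }U(\beta)>0.
\end{equation}
If $U(r)\to0$ as $r\to\beta$, then by \eqref{inside} the Wulff sector $B_\beta(z)\cap\C$ is a component of $\O_i$.

\medskip

\noindent{\bf Proof of Theorem \ref{mainthm}.}
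Let $\O'$ be a component of $\O_I$. It is bounded, so it has a boundary point $x_0\in\C$, which belongs to $\S_I$. Since $c_I>0$, there are $i\in I$ and $c_0>0$ such that $Q_i\ge c_0$ in $\O_I$ near $x_0$. Take $x\in\O'$ very close to $x_0$, and let $A$ be the component of $\R_i$ containing $x$. We follow the ray from $z$ through $x$ outwards. As long as it stays in $A$ and near $x_0$, we have $U'\le-c_0$. Since $u_i(x)$ is small, the ray reaches $\p B_\beta(z)$ before it leaves this neighborhood. Hence $\beta<\infty$ and $U'(\beta)\ne0$. By \eqref{max}, $U(\beta)=0$, and therefore $\O'=B_\beta(z)\cap\C$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{GNN}.}
We first show that $\alpha=0$ for every component $A$ of $\R_i$. Suppose $\alpha>0$ and choose $x_0\in\p B_\alpha(z)\cap\C$. Then $\n u_i(x_0)=0$, and $u_i\ge u_i(x_0)>0$ in $B_\alpha(z)\cap\C$.

Suppose that $F_i(u(x_0))>0$. Take a small Wulff ball $B_s(y)\subset B_\alpha(z)$ with $x_0\in\p B_s(y)$. With $p'=p/(p-1)$, the function $\varphi=u_i(x_0)+\gamma(s^{p'}-\rho_y^{p'})$ satisfies $\L_p\varphi=n(\gamma p')^{p-1}$. For small $\gamma>0$, the weak comparison principle gives $u_i\ge\varphi$ in $B_s(y)$. This contradicts $\n u_i(x_0)=0$. So $F_i(u(x_0))\le0$, which is impossible under (i).

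Under (ii), \eqref{inside} gives $u_j\le u_j(x_0)$ in $A$ for all $j$. By cooperativity, the Lipschitz continuity of $F_i$ and $F_i(u(x_0))\le0$,
$$r^{1-n}\big(r^{n-1}|U'|^{p-1}\big)'=F_i(u)\le C\big(U(\alpha)-U(r)\big).$$
Integrating from $\alpha$, we get $|U'(r)|^{p-1}\le C(U(\alpha)-U(r))$ for $r$ near $\alpha$. Since $p\le2$, it follows that $|U'|\le C(U(\alpha)-U)$ there. By Gronwall's inequality $U$ is constant near $\alpha$, a contradiction. Hence $A=(B_\beta(z)\cap\C)\setminus\{z\}$, and $z\notin\R_i$.

Next we show that $\inf U=0$. Fix $y\in A$. There are regular radii $r$ for which $m_i(r)$ is arbitrarily small. If $x$ is a corresponding contact point, then $y=x-r\nu(x)$, and $r\le\varrho(x)$ by Proposition \ref{level} (ii). So $y$ lies on the segment from $z(x)$ to $x$, and $y\ne z(x)$ since $y\in\R_i$. By the first part of the proof, $x$ and $y$ belong to the same component of $\R_i$. Thus $m_i(r)$ is a value of $U$, as required.

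It follows that $B_\beta(z)\cap\C$ is a component of $\O_i$. Every component arises in this way, because $u_i$ is not constant on it. Two Wulff spheres which share an open piece have the same center, by \eqref{radial}. In the case (D) this gives $z=0$.

Finally, let the system be strictly cooperative, and suppose that components of $\O_i$ and $\O_j$, with centers $z$ and $z'$, intersect. On their intersection $u_j$ is a function of $\rho_z$ by \eqref{inside}, and it is a strictly decreasing function of $\rho_{z'}$. So a sphere about $z$ shares an open piece with a sphere about $z'$, and $z=z'$.
\qed

\appendix

\section{An example with a non-symmetric solution}\label{appendix}
We adapt the familiar plateau construction for the $p$-Laplacian (see \cite{Br}) to show that, in Theorem \ref{mainthm}, the solution need not share the symmetry of its domain.

Let $k=1$, $p>2$ and $s>p/(p-2)$. Choose $z\ne0$ and $\e>0$ with $\overline{B_\e(z)}\subset B_1(0)\cap\C$. Let $U_1$ on $[1,2]$ and $U_2$ on $[0,\e]$ be smooth with negative derivative on $(1,2]$ and $(0,\e)$ respectively, and such that
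\begin{align*}
U_1(r)&=1-(r-1)^s\ \text{ near }1, & U_1(2)&=0,\\
U_2(r)&=2-r^{p/(p-1)}\ \text{ near }0, & U_2(r)&=1+(\e-r)^s\ \text{ near }\e.
\end{align*}
Define $f$ on $[0,2]$ by $f(U_l(r))=r^{1-n}(r^{n-1}|U_l'|^{p-1})'$, $l=1,2$. It is constant near $2$, and we extend it by this constant. Near $t=1$ we have $f(t)=O(|t-1|^{p-1-p/s})$ and $f'(t)=O(|t-1|^{p-2-p/s})$. So $f$ is Lipschitz and $f(1)=0$.

On $\bar\C$, let $u=U_2(\rho_z)$ in $B_\e(z)$, $u=1$ in the rest of $B_1(0)$, $u=U_1(H^o)$ in $B_2(0)\setminus B_1(0)$, and $u=0$ elsewhere. The gradient of $u$ vanishes on the two inner interfaces, and $a_p(-\n u)$ is tangent to $\p\C$. Hence $u$ solves \eqref{bvp} with $F'=f$, and it satisfies (O) with a positive constant. Its domain is the Wulff sector $B_2(0)\cap\C$, but $u$ is not a function of $H^o$.

\end{document}
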